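\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\Hd}{\mathcal H^{d-1}}

\begin{document}

\title{\Large A Cheeger-type quotient for the prescribed curvature problem in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Goldman and Novaga on compact approximate solutions
of the prescribed mean curvature equation in periodic media. The solutions are obtained by
minimizing the ratio between the energy and an explicit concave function of the volume.
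They are connected volume-constrained minimizers, and their Lagrange multipliers are positive
and of order $v^{-1/d}$, where $v$ is the volume.
\end{abstract}

\section{Introduction}

Given $g:\R^d\to\R$, the prescribed mean curvature problem asks for a hypersurface whose
mean curvature $\kappa$ satisfies
\begin{equation}\label{pmc}
\kappa=g.
\end{equation}
The search for closed solutions goes back to a question of Yau \cite{Y}, and embedded spheres
were found in \cite{TW} under conditions comparing $g$ with the curvature of concentric spheres.
Such conditions are not available for periodic $g$ of zero average, and the usual starting
point is then the energy
\[
F(E)=P(E)-\int_E g\,dx,
\]
whose smooth critical points solve \eqref{pmc}. Planelike solutions were constructed from it
in \cite{CL,CT}. Compact solutions may fail to exist, but Novaga and Valdinoci \cite{NV}
obtained closed curves after an $L^1$-small change of $g$.

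Goldman and Novaga \cite{GN} showed that it is enough to add a small constant to $g$.
They assume that $g$ is periodic and H\"older continuous and that, on the cell $Q=[0,1]^d$,
\begin{equation}\label{hyp}
\int_Q g\,dx=0,\qquad\qquad \int_A g\,dx\le(1-\Lambda)P(A,Q)\quad\text{for all }A\subset Q,
\end{equation}
with $\Lambda>0$. Their main result \cite[Theorem 4.4]{GN} states that, for $d\le7$, there are
volumes $v_n\to+\infty$ for which the problem
\begin{equation}\label{con}
f(v)=\inf_{|E|=v}F(E)
\end{equation}
has compact minimizers solving $\kappa=g+\lambda_n$, with $\lambda_n\ge0$ and $\lambda_n\to0$.

The proof in \cite{GN} has two parts. Problem \eqref{con} is first solved for every $v$, by
means of a penalization, density estimates, and an inequality for mean convex sets which shows
that the penalization is exact. The multipliers are then identified with the one-sided
derivatives of $f$, using a compactness lemma for minimizers, and good volumes are selected from
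the growth of $f$. Chambolle, Goldman and Novaga \cite{CGN} later gave another approach to the
first part, by concentration compactness and Almgren's volume-fixing lemma; see \cite{CN,Ca} for
related existence results. For parametrized planar curves, the theorem was recovered by Cora
\cite{Co} under a stronger assumption on $g$, again by solving the constrained problem and then
relating the multipliers to the minimal energy.

In this paper we prove the theorem (see Theorem \ref{main}) without either part.
We leave the volume free and minimize
\begin{equation}\label{quot}
J(E)=\frac{F(E)}{h(|E|)},\qquad\text{where}\quad
h(t)=\frac{t^\theta}{t^\theta+n^\theta},\quad \theta=1-\frac1{2d},
\end{equation}
and $n>0$ is a parameter. A minimizer $E$ of $J$ solves \eqref{con} for its own volume, and its
multiplier is $J(E)h'(|E|)$, whose sign and size are explicit. The form of $h$ also settles the
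existence of $E$. Since $\theta>\frac{d-1}d$ and $h$ is bounded, the volume has to be of order
$n$. Since $\theta<1$, cutting $E$ by a hyperplane has a definite cost, and integrating this
cost bounds the diameter. We obtain in addition that the multipliers are strictly positive and
of order $n^{-1/d}$, and that the solutions are connected, with diameter at most $Cn^{1/d}$.
The other results of \cite{GN}, such as the solvability of \eqref{con} for every volume and the
convergence to a Wulff shape, are neither used nor reproved here.

The ingredients have well-known precedents. Ratios of the perimeter to a power of the volume
define the generalized Cheeger problem \cite{PS}. Frank and Lieb \cite{FL} minimize the energy
per unit volume in the liquid drop model, and the use of strict subadditivity against splitting
is classical \cite{L}. So is the derivation of boundedness from a differential inequality for
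the volume, as in \cite[Proposition 4.2]{CGN}. The scheme of minimizing in a large container and
removing it by periodicity comes from \cite[Section 2]{GN}. What we add is the choice
\eqref{quot}, which yields the compactness and the multiplier at the same time.

In Section \ref{secex} we show that $J$ has a bounded minimizer. In Section \ref{secmean} we
write its Euler--Lagrange equation and deduce the theorem.

\paragraph{Notation and general assumptions.}
Throughout, $d\ge2$, and $g$ is $\Z^d$-periodic, of class $\C^{0,\alpha}$ with $0<\alpha<1$, and
satisfies \eqref{hyp}. We write $P(E)$ for the perimeter, $P(E,Q)$ for the perimeter in the
interior of $Q$, $\partial^*E$ for the reduced boundary, $\nu$ for the outer normal, and
$\kappa=\dive\nu$. Sets are identified up to null sets, and $E$ is called \emph{admissible} if
$P(E)<\infty$ and $0<|E|<\infty$. The ball of radius $r$ centered at the origin is $B_r$.
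The letters $c,C$ stand for positive constants depending only on $d$ and $\Lambda$.
We set $\beta=\frac{d-1}d$, so that $0<\beta<\theta<1$, and we write the isoperimetric
inequality as $P(E)\ge c_d|E|^\beta$, with equality for balls.

Besides compactness, lower semicontinuity and the first variation formulas for sets of finite
perimeter \cite[Chapters 12 and 17]{M}, we use two textbook facts.

\smallskip\noindent
\emph{Cutting.} Let $E$ be admissible, let $U_t$ be either the half-spaces $\{x_i<t\}$ or the
balls $B_t$, and let $u(t)=|E\cap U_t|$. Then $u$ is absolutely continuous and, for a.e.\ $t$,
the perimeters of $E\cap U_t$ and $E\setminus U_t$ add up to $P(E)+2\Hd(E\cap\partial U_t)$
\cite[Theorem 16.3]{M}. Therefore
\begin{equation}\label{cut}
F(E\cap U_t)+F(E\setminus U_t)=F(E)+2u'(t)\qquad\text{for a.e. }t.
\end{equation}

\noindent
\emph{Regularity.} Suppose that, for some $M,r>0$,
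\begin{equation}\label{almost}
P(E)\le P(G)+M|E\Delta G|
\end{equation}
whenever $E\Delta G$ is compactly contained in a ball of radius $r$. If $d\le7$, then $E$ is the
closure of an open set with $\C^{1,\gamma}$ boundary, for all $\gamma<1/2$. If $d\ge8$, this
holds away from a closed subset of $\partial E$ of Hausdorff dimension at most $d-8$
(see \cite{T} or \cite[Theorems 21.8 and 28.1]{M}). By Schauder theory \cite{GT}, a
$\C^{1,\gamma}$ hypersurface whose weak mean curvature is $\C^{0,\alpha}$ is of class
$\C^{2,\alpha}$.

\section{Existence of minimizers of the quotient}\label{secex}

In this section we fix $n>0$ and denote by $B$ the ball of volume $n$ centered at the origin.
We begin with the only consequence of \eqref{hyp} that we need, which is also noted in
\cite[Section 4]{GN}: for every admissible $E$,
\begin{equation}\label{comp}
\Lambda P(E)\le F(E)\le 2P(E).
\end{equation}
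Indeed, applying \eqref{hyp} to $A$ and to $Q\setminus A$ gives
$|\int_Ag\,dx|\le(1-\Lambda)P(A,Q)$, and in particular $\Lambda\le1$. Summing over the cells
$z+Q$, $z\in\Z^d$, whose interiors are disjoint, we get $|\int_Eg\,dx|\le(1-\Lambda)P(E)$.

\begin{lem}\label{size}
If $E$ is admissible and $J(E)\le J(B)$, then
\[
cn\le|E|\le Cn\qquad\text{and}\qquad cn^\beta\le F(E)\le Cn^\beta.
\]
\end{lem}

\begin{proof}
Let $x=|E|/n$, so that $J(E)=F(E)(1+x^{-\theta})$. By \eqref{comp} and the isoperimetric
inequality,
\[
\Lambda c_d\,n^\beta\,(x^\beta+x^{\beta-\theta})\le J(E)\le J(B)=2F(B)\le4c_d\,n^\beta.
\]
As $\beta-\theta<0<\beta$, this forces $c\le x\le C$. The second claim follows from
$\Lambda c_d|E|^\beta\le F(E)\le J(E)$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{width}
Whenever $B_R\supset B$, the functional $J$ has a minimizer among the admissible subsets of
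$B_R$. Every such minimizer lies in a translate of $[0,L]^d$, where $L=Cn^{1/d}$ is independent
of $R$.
\end{prop}

\begin{proof}
Take a minimizing sequence along which $J\le J(B)$. By Lemma \ref{size} and \eqref{comp}, the
perimeters are bounded and the volumes are at least $cn$. A subsequence thus converges in $L^1$
to an admissible subset of $B_R$, which is a minimizer because $F$ is lower semicontinuous and
$h$ is continuous and positive on $(0,+\infty)$.

Let $E$ be any minimizer and $v=|E|$. For $0<\sigma\le1$ the definition of $h$ gives
$h(\sigma v)\ge\sigma^\theta h(v)$. Every admissible $A\subset E$ is a competitor, so
\begin{equation}\label{sub}
F(A)\ge J(E)\,h(|A|)\ge\Big(\frac{|A|}{v}\Big)^\theta F(E).
\end{equation}
Fix $i\in\{1,\dots,d\}$ and let $s(t)=|E\cap\{x_i<t\}|/v$. This function is absolutely
continuous and nondecreasing, $\{0<s<1\}$ is a bounded interval $(a,b)$, and
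$E\subset\{a\le x_i\le b\}$. Applying \eqref{sub} to both pieces in \eqref{cut}, we find for
a.e.\ $t\in(a,b)$
\[
2v\,s'(t)\ge F(E)\,\psi(s(t)),\qquad\text{where}\quad
\psi(\sigma)=\sigma^\theta+(1-\sigma)^\theta-1.
\]
For $0<\sigma\le\frac12$ we have
$\psi(1-\sigma)=\psi(\sigma)\ge\sigma^\theta-\sigma\ge(1-2^{\theta-1})\sigma^\theta$.
Since $\theta<1$, the function $1/\psi$ is positive and integrable on $(0,1)$. Hence, by Lemma
\ref{size},
\[
b-a\le\frac{2v}{F(E)}\int_a^b\frac{s'(t)}{\psi(s(t))}\,dt
=\frac{2v}{F(E)}\int_0^1\frac{d\sigma}{\psi(\sigma)}\le Cn^{1/d}.\qedhere
\]
\end{proof}

Periodicity now allows us to remove the container.

\begin{prop}\label{exist}
The functional $J$ has a minimizer among all admissible sets which is contained in a cube of
side $L$.
\end{prop}

\begin{proof}
Choose $R_0$ so that $B_{R_0}$ contains $B$ and $[0,L+1]^d$. Let $E$ be a minimizer in
$B_{R_0}$ and set $m=J(E)$. For $R\ge R_0$, Proposition \ref{width} shows that a minimizer in
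$B_R$ can be moved into $[0,L+1]^d$ by an integer translation, which does not change $J$.
Thus $J\ge m$ on all bounded admissible sets.

Let now $G$ be any admissible set and $u(t)=|G\cap B_t|$. As $u'$ is integrable on
$(0,+\infty)$, there are $t_k\to+\infty$ such that \eqref{cut} holds for $G$ at $t_k$ and
$u'(t_k)\to0$. Since $F(G\setminus B_{t_k})\ge0$, we have
\[
m\,h(u(t_k))\le F(G\cap B_{t_k})\le F(G)+2u'(t_k),
\]
and in the limit $J(G)\ge m$.
\end{proof}

\section{Compact surfaces with prescribed mean curvature}\label{secmean}

We can now prove the main result. Taking $n=1,2,\dots$ gives \cite[Theorem 4.4]{GN}.

\begin{thm}\label{main}
Let $2\le d\le7$, and let $g$ be a periodic $\C^{0,\alpha}$ function satisfying \eqref{hyp}.
For every $n>0$ there is a compact set $E_n$, with boundary of class $\C^{2,\alpha}$, which
minimizes $F$ among all sets of volume $v_n=|E_n|$ and solves
\[
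\kappa=g+\lambda_n,
\]
where
\[
cn\le v_n\le Cn\qquad\text{and}\qquad cn^{-1/d}\le\lambda_n\le Cn^{-1/d}.
\]
In particular $\lambda_n>0$, and $v_n\to+\infty$, $\lambda_n\to0$ as $n\to+\infty$.
\end{thm}

\begin{proof}
Let $E=E_n$ be given by Proposition \ref{exist}, and set $v=|E|$, $m=J(E)$. Then
\begin{equation}\label{min}
F(G)-m\,h(|G|)\ \ge\ 0\ =\ F(E)-m\,h(v)\qquad\text{for every admissible }G.
\end{equation}
Taking $|G|=v$, we see that $E$ is a minimizer of \eqref{con}.

Observe next that
\begin{equation}\label{der}
h'(t)=\frac\theta t\,h(t)\,(1-h(t))\in\Big(0,\frac1t\Big).
\end{equation}
Choose $r$ with $|B_r|\le v/2$. If $G$ has finite perimeter and $E\Delta G$ lies in a ball of
radius $r$, then $|G|\ge v/2$, so that \eqref{min} and \eqref{der} give
\[
P(E)\le P(G)+\Big(\|g\|_\infty+\frac{2m}v\Big)|E\Delta G|.
\]
This is \eqref{almost}. Being bounded, $E$ is thus a compact set with $\C^{1,\gamma}$ boundary.

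Given $X\in\C^\infty_c(\R^d;\R^d)$, we insert $G=(\mathrm{Id}+tX)(E)$ in \eqref{min} and
differentiate at $t=0$. Writing $\dive_\tau$ for the tangential divergence, we obtain
\[
\int_{\partial E}\dive_\tau X\,d\Hd=\int_{\partial E}(g+\lambda_n)\,X\cdot\nu\,d\Hd,
\qquad\lambda_n=m\,h'(v).
\]
So $\kappa=g+\lambda_n$ in the weak sense, hence $\partial E$ is of class $\C^{2,\alpha}$ and the
equation holds pointwise. Finally, by \eqref{der},
\[
\lambda_n=\frac{\theta}{1+(v/n)^\theta}\,\frac{F(E)}{v},
\]
and the bounds on $v$ and $\lambda_n$ follow from Lemma \ref{size}.
\end{proof}

Choosing $n$ so that the upper bound for $\lambda_n$ equals $\eps/2$, we get approximate
solutions of \eqref{pmc} at every scale.

\begin{cor}
Under the assumptions of Theorem \ref{main}, for every $\eps>0$ the equation $\kappa=g+\eps'$
has a compact solution for some $\eps'$ with $c\,\eps\le\eps'<\eps$.
\end{cor}

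\begin{rem}\rm
The set $E_n$ has diameter at most $Cv_n^{1/d}$, by Proposition \ref{exist}. It is also
connected. Otherwise it would split into two disjoint compact sets, of volumes $\sigma v_n$ and
$(1-\sigma)v_n$ with $0<\sigma<1$, whose energies add up to $F(E_n)$. Then \eqref{sub} would
give $\sigma^\theta+(1-\sigma)^\theta\le1$, which is false.
\end{rem}

\begin{rem}\rm
The bound $d\le7$ enters only through the regularity theorem. For $d\ge8$ the same proof gives
compact minimizers $E_n$ of \eqref{con} with the same estimates. The equation then holds on
$\partial^*E_n$, which is of class $\C^{2,\alpha}$, and $\partial E_n\setminus\partial^*E_n$ has
Hausdorff dimension at most $d-8$.
\end{rem}

\end{document}
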